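\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\md}{{\mathrm d}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE Singularities and Unitarity in Isotropic\\[2mm] Non-Minimal Scalar Field Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Isotropic models with a curvature coupling $f(\phi)R$ have been called non-singular in loop quantum cosmology because wave functions extend through zeros of the rescaled triad $f(\phi)p$. We test a stronger property, unique unitary evolution in proper time. We decide it for all polynomial couplings and non-negative polynomial potentials, apart from a narrow range of Planckian plateaus. For negative quadratic coupling it holds with a quartic potential but fails with a mass term, through an effect that has no classical counterpart. The failure can be repaired. Among the loop quantizations based on a triad $f^kp$, exactly one has unique evolution for every smooth coupling function and every non-negative potential, namely $k=2/3$.
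\end{abstract}

\section{Introduction}

A classical space-time is singular if a freely falling observer reaches its boundary in finite proper time \cite{HE}. The quantum analog is a Hamiltonian that is not essentially self-adjoint, so that evolution needs boundary conditions which the theory does not supply \cite{HM}. In cosmology this test can be made in proper time by using dust as a clock. Minimally coupled isotropic models pass it after loop quantization \cite{KL,HP}, although the outcome is known to depend on the lapse and the clock \cite{KLP,GM}.

Bojowald and Kagan \cite{BK} extended the singularity removal of \cite{Sing} to a non-minimally coupled scalar. For $f=1-\sigma\phi^2$ they argued that all classical singularities lie at $\tilde p=f(\phi)p=0$, where $p$ is the triad component, and that the quantum difference equation continues through this value. They left couplings of higher degree open. Artymowski, Dapor and Paw{\l}owski \cite{ADP} later quantized $\tilde p$ and obtained unitary evolution in the time of the Einstein frame metric $fg_{ab}$. That time can be infinite when the proper time of $g_{ab}$ is finite. Quantizations of $p$ itself have been studied through effective equations, which give bounces in particular models \cite{AMZ,Han1,Han2}. Self-adjointness has been examined for the Wheeler--DeWitt version of Brans--Dicke theory \cite{ABFM}. To our knowledge, it has not been decided whether the non-minimal loop models evolve uniquely in the proper time of $g_{ab}$.

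We answer this question for flat models. Theorem~\ref{T1} determines the polynomial models whose classical singularities all lie at $\tilde p=0$. Theorem~\ref{T2} determines when the quantization of $\tilde p$ has unique evolution, and the two answers differ. Theorem~\ref{T3} gives a quantization that works without any restriction on the form of $f$.

\section{Non-minimal coupling}

\subsection{Equations of motion}

Consider the action
\[
 S=\int\md^4x\sqrt{-g}\left(\frac{f(\phi)}{2\kappa}R-\frac12g^{ab}\nabla_a\phi\nabla_b\phi-U(\phi)\right)
\]
with $f$ and $U$ smooth on $\mathbb R$, $f(0)=1$ and $U\ge0$. The field takes values in the largest interval $I\ni0$ on which $f>0$. We add dust, minimally coupled to $g_{ab}$, whose proper time is $t$. Define $x$, $w$ and $V$ by
\begin{equation}\label{x}
 \left(\frac{\md x}{\md\phi}\right)^2=\frac{3\kappa}{2f}+\frac94\left(\frac{f_{,\phi}}f\right)^2,\qquad
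 w=\sqrt f,\qquad V=\frac U{\rho_cf^2},
\end{equation}
where $\rho_c=3/(\kappa\gamma^2\Delta)$, $\gamma$ is the Barbero--Immirzi parameter and $\Delta$ is the area gap. Thus $x$ is $\sqrt{3\kappa/2}$ times the canonical scalar of the Einstein frame. The reduced Hamiltonian of \cite{BK} lacks the second term of $(\md x/\md\phi)^2$, which comes from the conformal transformation of $R$. We keep it, as in \cite{ADP,Han1}.

A prime denotes $\md/\md x$. From (\ref{x}),
\begin{equation}\label{third}
 |w'/w|\le 1/3 .
\end{equation}
The variable $x$ covers all of $\mathbb R$. Indeed, if it stayed finite at an end of $I$, then $\ln f$ and hence $\phi$ would have finite limits, and this end would belong to $I$.

Let $|p|^{3/2}$ be the volume of a comoving cell and $v=2|\tilde p|^{3/2}/(\hbar\kappa\gamma\sqrt\Delta)$. We measure action in units of $\hbar$ and time in units of $2\gamma\sqrt\Delta/3$. The usual Einstein frame constraint, without the dust term, is then
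\[
 C=-vb^2+\pi_x^2/v+vV,\qquad \{b,v\}=\{x,\pi_x\}=1 .
\]
Evolution in $t$ is generated by $wC$, whose value is minus the dust mass $M$. Let a dot denote $\md/\md\tau$, where $\md\tau=w\,\md t$, and put $q=\pi_x/v$ and $\mu=M/(wv)$. Then
\begin{equation}\label{eom}
\begin{gathered}
 b^2=q^2+V+\mu,\qquad \dot v=2bv,\qquad \dot x=2q,\\
 \dot b=-2q^2-\mu,\qquad \dot q=-2bq-V'+\mu w'/w .
\end{gathered}
\end{equation}

\subsection{Canonical transformations}

Any of the triads $f^kp$ with $k\in\mathbb R$ can serve as a canonical variable. Put
\[
 \alpha=3(1-k)\ln w,\qquad W=we^{-\alpha}=w^{3k-2}.
\]
After the canonical substitution $v\to e^\alpha v$, $b\to e^{-\alpha}b$, $\pi_x\to\pi_x+\alpha'vb$, the variable $v$ is proportional to $|f^kp|^{3/2}$, and the generator of proper time is
\begin{equation}\label{Hcl}
 W\left(-vb^2+\frac{(\pi_x+\alpha'vb)^2}v+e^{2\alpha}vV\right).
\end{equation}
The triad of \cite{BK,ADP} has $k=1$, and that of \cite{Han1} has $k=0$.

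\subsection{Ends of field space}

Let $f$ and $U$ be polynomials of degrees $d$ and $m$, with $m=0$ if $U=0$. We always orient the end under discussion so that $x\to+\infty$. At a finite end of $I$, or if $d=0$, the function $w$ is bounded. At an infinite end with $d=1$ we have $w=O(x)$. In these cases $\int^\infty\md x/w=\infty$.

The remaining ends have $|\phi|\to\infty$ and $d\ge2$. By (\ref{x}), there is an $\ell>0$ such that $x-\ell\ln|\phi|$ is analytic in $1/\phi$. Hence $w^2$ and $V$ are convergent Laurent series in $e^{-x/\ell}$, and their asymptotic forms may be differentiated. In particular $w\asymp e^{sx}$ with $0<s\le1/3$, and $V$ has a limit $V_\infty\in[0,\infty]$. There are four types of such ends.
\begin{itemize}
\item A \emph{free} end has $m\le d$, so that $w^2V$ is bounded.
\item A \emph{rip} end has $d<m<2d$, or else $m=2d$ and $V-V_\infty\sim c|\phi|^{-l}$ with $c>0$ and $1\le l<d/2$. Then $V-V_\infty\asymp e^{-\lambda x}$, with $0<\lambda<2s$ in the first case and $0<\lambda<s$ in the second.
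\item A \emph{plateau} end is any other end with $m=2d$. Then either $V'>0$ for large $x$, or $V'=O(1/w)$.
\item A \emph{wall} has $m>2d$, so that $V_\infty=\infty$.
\end{itemize}
Throughout, $K$ denotes a positive constant that may change from line to line.

\section{Singularities}

\subsection{Rip solutions}

For monomials with $d<m<2d$, big rip solutions are known from asymptotic and phase plane analysis \cite{SSST,STV}. We need them at all rip ends, both without ($\varepsilon=0$) and with ($\varepsilon=1$) the replacement $b\to\sin b$.

\begin{lemma}\label{rip}
At a rip end, let $\varepsilon=0$, or let $\varepsilon=1$ and $V_\infty<1$. Put $q_0=-V'/(2\sqrt{V(1-\varepsilon V)})$. For large $x$, the strip $q_0/2<q<2q_0$ is forward invariant under
\begin{equation}\label{qode}
 q'=-\frac{V'}{2q}-\sqrt{(V+q^2)(1-\varepsilon V-\varepsilon q^2)}\,.
\end{equation}
In this strip $wq$ grows exponentially, and the square root is at least $3q/2$.
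\end{lemma}

\begin{proof}
If $V_\infty=0$, then $q_0\sim\lambda\sqrt V/2$ with $\lambda<2/3$. On the curve $q=cq_0$,
\[
 (q-cq_0)'=\sqrt V\left(1/c-\sqrt{1+c^2\lambda^2/4}+c\lambda^2/4+o(1)\right).
\]
If $V_\infty>0$, the right hand side is replaced by $\sqrt{V_\infty(1-\varepsilon V_\infty)}\,(1/c-1)+o(1)$. Both expressions are positive for $c=1/2$ and negative for $c=2$. In the two cases $wq_0\asymp e^{(s-\lambda/2)x}$ and $wq_0\asymp e^{(s-\lambda)x}$. The ratio of the square root to $q$ is at least $1/\lambda-o(1)$ in the first case and diverges in the second.
\end{proof}

\subsection{Location of singularities}

We call a finite endpoint of the $t$-interval of a maximal solution a singularity.

\begin{theorem}\label{T1}
Let $f$ and $U\ge0$ be polynomials. Then $\tilde p\to0$ at every singularity of every solution with $M\ge0$ if and only if there is no rip end. This holds for all $U$ if and only if $d\le2$ or $I$ is bounded.
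\end{theorem}

\begin{proof}
For $M=0$ and $b,q>0$, (\ref{eom}) reduces to (\ref{qode}) with $\varepsilon=0$. At a rip end, the solutions of Lemma~\ref{rip} reach $x=\infty$ in the finite time $\int\md x/(2wq)$. They satisfy $(\ln v)'=b/q\ge3/2$, so $\tilde p\to\infty$. The physical volume is proportional to $v/w^3$, and its expansion rate is at least $wq\to\infty$.

Now suppose that there is no rip end. By time reversal we need only consider the future. Note that $b$ is non-increasing.

Let $b<0$ at some time. Then $v$ decreases from that time on. If it had a positive limit, $\int|b|\md\tau$ would be finite, and so would the range of $\tau$. Since $|q|\le|b|$ and $|\dot b|\le2b^2$, the solution would stay in a compact set and could be extended. Hence $v\to0$.

Otherwise $b\ge0$ throughout. Then $b$, $q$ and $V$ are bounded, the solution exists for all later $\tau$, and $\int(q^2+\mu)\md\tau<\infty$. Suppose that $\int\md\tau/w<\infty$. Since $\dot w/w$ is bounded, $w\to\infty$, and we may assume $x\to+\infty$. Since $\dot x$ is bounded, $\int^\infty\md x/w<\infty$. The end is therefore free or a plateau.

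At a free end, (\ref{third}) and (\ref{eom}) give
\begin{equation}\label{lyap}
 \md(wb)/\md\tau\le w(V-q^2)\le K/w-wq^2 .
\end{equation}
Thus $\int wq^2\md\tau<\infty$, and $\int|q|\md\tau<\infty$ by the Cauchy--Schwarz inequality. At a plateau, $q_+=\max(q,0)$ obeys $\dot q_+\le-\sqrt{V_\infty}\,q_++K/w+\mu/3$ at late times, so $\int q_+\md\tau<\infty$. Both conclusions contradict $x\to+\infty$.

Finally, $m$ is even because $U\ge0$, so there is no rip end for $d\le2$. If $d\ge3$ and $I$ is unbounded, $U=\phi^{2d-2}$ produces one.
\end{proof}

Degree two is thus the limiting case, as \cite{BK} suggested. A free end also remains out of reach in the effective dynamics, where $\sin^2b=q^2+V+\mu$ and $\dot b$ is unchanged. There $|\dot b|\le2\sin^2b$, so we may take $0\le b<\pi$. If $x\to\infty$, then $b$ decreases to zero, and (\ref{lyap}) holds at late times.

\section{Loop quantum cosmology}

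\subsection{The Hamiltonian}

We quantize (\ref{Hcl}) by replacing $vb$ with $v\sin b$, in the factor ordering of solvable loop quantum cosmology \cite{ACS}. The state $v=0$ decouples, and the two triad orientations give identical copies. States are therefore functions $u_v(x)$ with $v=1,2,\ldots$, and we set $u_v=0$ for $v\le0$. Define
\begin{equation}\label{H}
\begin{gathered}
 (\nabla u)_v=\frac v2(u_{v+1}-u_{v-1}),\qquad \Pi=\partial_x-\alpha'\nabla,\\
 C=\frac1v(\nabla^2-\Pi^2)+e^{2\alpha}vV,\qquad H_k=WC .
\end{gathered}
\end{equation}
The operator $H_k$ is symmetric in $\Hs=\ell^2\otimes L^2(\mathbb R,\md x/W)$, on the domain of smooth functions with compact support in $(v,x)$. It is real, so its two deficiency indices agree. As in \cite{HP,ADP}, both signs of the dust energy are included.

For $k=1$ we have $C=D-v^{-1}\partial_x^2+vV$, where
\[
 (Du)_v=\tfrac14\left[(v+1)(u_{v+2}-u_v)-(v-1)(u_v-u_{v-2})\right],
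\]
and the even and odd sublattices decouple.

\begin{theorem}\label{T2}
Let $f$ and $U\ge0$ be polynomials. If $I$ is bounded or $d\le1$, then $H_1$ is essentially self-adjoint. Otherwise:
\begin{enumerate}
\item[(a)] If $m<2d$, the deficiency indices of $H_1$ are infinite.
\item[(b)] If $m=2d$ and $V_\infty<1$, then $H_1$ is essentially self-adjoint when there is no rip end. When there is one, its deficiency indices are infinite.
\item[(c)] If $V_\infty>37/36$, in particular if $m>2d$, then $H_1$ is essentially self-adjoint.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
The operator $H_k$ is essentially self-adjoint for all smooth $f$ and $U\ge0$ if and only if $k=2/3$. If $\inf_If>0$, it is essentially self-adjoint for all $U\ge0$ and all $k\le2/3$, including the Jordan frame value $k=0$.
\end{theorem}

The rest of this section proves both theorems by following the probability flux towards the ends of field space.

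\subsection{Flux and closed ends}

Put $n(x)=\sum_v|u_v|^2$ and $j(x)=\sum_vv^{-1}\Im(\bar u_v\,\Pi u_v)$.

\begin{lemma}\label{flux}
Let $H_k^*u=-iu$. Then $j'=n/W$. For every unit interval $J$, with unit neighborhood $J^*$,
\begin{equation}\label{speed}
 \int_J|j|\,\md x\le K\int_{J^*}n\,\md x ,
\end{equation}
where $K$ is independent of $J$.
\end{lemma}

\begin{proof}
The equation $Cu=-iu/W$ holds distributionally, so each $u_v$ is smooth by bootstrapping. Let $\chi$ be a translate of a fixed cutoff, equal to one on $J$ and supported in $J^*$. Put
\[
 a_v=v^{-1}\|\chi u_v'\|_{L^2},\qquad c_v=\sum_{|v_1-v|\le2}\|u_{v_1}\|_{L^2(J^*)} .
\]
Write $\Pi^2=\partial_x^2-\partial_x\alpha'\nabla-\alpha'\nabla\partial_x+\alpha'^2\nabla^2$. Multiply the $v$th equation by $\chi^2\bar u_v/v$, integrate, and take the real part. We drop the non-negative potential term and integrate the first two terms of $\Pi^2$ by parts. Since $\alpha'$ is bounded,
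\[
 a_v^2\le Kc_v(c_v+a_{v-1}+a_v+a_{v+1}).
\]
If the third term is also integrated by parts, we get $a_v^2\le K_Jc_v(c_v+a_v)$, where $K_J$ depends on $\alpha''$. Hence $\sum a_v^2<\infty$. Summing the displayed inequality now gives $\sum a_v^2\le K\sum c_v^2$, which implies (\ref{speed}).

Here and below, $\zeta$ is a smooth function equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. For a real test function $\chi(x)$, pair the equation with $\chi\,\zeta(N^{-1}\ln v)\,u$ and take the imaginary part. Differences of $\zeta$ contribute $O(1/N)$ by the bound just proved. Letting $N\to\infty$ gives $\int\chi'j=-\int\chi n/W$.
\end{proof}

Thus $j$ has finite limits, and $j(+\infty)-j(-\infty)=\|u\|^2$. Call an end \emph{closed} if $j\to0$ there for every such $u$. If both ends are closed, $H_k$ is essentially self-adjoint.

Since $W'/W$ is bounded, (\ref{speed}) gives $\int|j|\,\md x/W\le K\|u\|^2$. Hence
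\begin{equation}\label{crit}
 \int^\infty\md x/W=\infty\quad\Longrightarrow\quad\text{the end is closed.}
\end{equation}
This proves the first statement of Theorem~\ref{T2}. It also proves the positive statements of Theorem~\ref{T3}, because $W$ is bounded in those cases.

For Theorem~\ref{T2}(c), choose $X$ and $\delta>1/36$ with $V\ge1+\delta$ for $x\ge X$. Let $\theta(x)$ rise smoothly from zero to one on $[X,X+1]$, and put
\begin{equation}\label{omega}
 \omega(x)=\left(1+e^{(x-Y)/3}\right)^{-1}.
\end{equation}
By (\ref{third}), $\int_X^\infty\omega n\,\md x<\infty$ for each $Y$. The matrix $v+D$ is non-negative, since it is diagonally dominant. Pair the equation with $\chi^2u$, where $\chi=\theta\sqrt\omega$, and take the real part. Cutoffs $\zeta(v/N)$ and $\zeta(x/N)$ cause errors $O(1/N)$ and can be removed. Using $v\ge1$ and $|\omega'|\le\omega/3$, we obtain
\[
 \delta\int\chi^2n\le\int\chi'^2n\le\frac1{36}\int\chi^2n+K ,
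\]
with $K$ independent of $Y$. Letting $Y\to\infty$ shows that $\int^\infty n<\infty$. By (\ref{speed}), the end is closed.

\subsection{Rip ends}

By von Neumann's formula \cite[Sec.~X.1]{RS}, the deficiency indices are infinite if $\Im\langle u,H_k^*u\rangle$ is definite on an infinite dimensional subspace of the domain of $H_k^*$. We will use smooth functions that vanish for $x\le X$ and have finitely many non-zero components on each bounded $x$-interval. For these, integration by parts gives
\[
 -\Im\langle u,H_k^*u\rangle=\lim_{x\to\infty}j(x).
\]

Let $k=1$, and consider a rip end with $V_\infty<1$. Take $q(x)$ from Lemma~\ref{rip} with $\varepsilon=1$, and set $S=\arcsin\sqrt{V+q^2}$. Equation (\ref{qode}) says that $S'=-q$. Let $\Lambda'=\sin(2S)/(2q)\ge3/2$. For real $a\in C_c^\infty(\mathbb R)$ and large $X$, define on the even sublattice
\[
 u=\theta Ae^{-ivS},\qquad A=(vq)^{-1/2}a(\ln v-\Lambda).
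\]
For $x>X+1$, Taylor's formula gives
\[
 e^{ivS}Cu=v(q^2+V-\sin^2S)A-i\left[\sin2S\,(v\partial_vA+A/2)+2qA'+q'A\right]+{\cal R}.
\]
The first two terms vanish identically. The remainder is supported on $v\asymp e^\Lambda$ and satisfies
\[
 |{\cal R}|\le\frac{KL}{v\sqrt{vq}},\qquad L=1+\Lambda'^2+|\Lambda''|+(q'/q)^2+|q''/q| .
\]
If $V_\infty=0$, then (\ref{qode}) and its derivative show that $L$ is bounded. If $V_\infty>0$, they give $L=O(e^{2\lambda x})$, while $\Lambda\asymp e^{\lambda x}$. In both cases $wLe^{-\Lambda}$ is bounded. Therefore
\[
 \|u\|^2+\|wCu\|^2\le K+K\int^\infty\frac{\md x}{wq}<\infty,\qquad
 j=\sum_{v\ \rm even}qA^2\longrightarrow\frac12\int a^2 .
\]
Profiles $a$ with disjoint supports have no mixed flux at large $x$. The deficiency indices are thus infinite.

\subsection{Free ends}

No classical trajectory with $M\ge0$ reaches a free end in finite time, but wave functions do. We show this by mapping the problem to a wave equation in a uniformly expanding cavity, whose modes go back to Moore \cite{Moore}. The map is a form of the change of variables in \cite{ACS}.

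\begin{lemma}\label{cavity}
Suppose that for large $x$ the function $w^2V$ is bounded, $\alpha'=\beta$ is constant, and $W\asymp e^{rx}$, where $r>0$ and $r+|\beta|\le1/3$. Then $H_k$ has infinite deficiency indices.
\end{lemma}

\begin{proof}
\emph{Exact solutions.} Let $T_v(y)=\tanh^v(y/2)$. For $\Psi$ bounded with bounded derivatives, put
\[
 \psi_v(x)=\int_{\mathbb R}\Psi(x,y)\,\md T_v(y).
\]
Since $\frac v2(T_{v+1}-T_{v-1})=-\partial_yT_v$, this transform turns $\partial_y$ into $\nabla$. Put $y_*=y+\beta x$. If $\Psi$ is a sum of a function of $x+y_*$ and a function of $x-y_*$, then $(\nabla^2-\Pi^2)\psi=0$ exactly.

For $\nu>0$, let $\vartheta=\nu\ln\frac{x+y_*}{x-y_*}$. It takes constant values $\vartheta_\pm$ on the lines $y=\pm rx$. Choose $\nu$ so that $\vartheta_+-\vartheta_-=2\pi l$ with $l$ a positive integer. Let $F(\xi)$ be smooth, equal to $\xi^{i\nu}$ for $\xi\ge1$ and to zero for $\xi\le0$, and take
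\[
 \Psi=F(x+y_*)-e^{i\vartheta_-}F(x-y_*).
\]
For large $x$, this function vanishes on both lines. On $|y|\le(r+1/6)x$, its derivatives of order $h$ are $O(x^{-h})$. With $\Psi_1=(\partial_x-\beta\partial_y)\Psi$, direct calculation there gives
\begin{equation}\label{KG}
 \Im(\bar\Psi\Psi_1)=\left(1-\cos(\vartheta-\vartheta_-)\right)\partial_y\vartheta .
\end{equation}

On $y>0$, $\md T_v$ is a probability measure, with $1-T_v\le2ve^{-y}$ and $T_v\le\exp(-2ve^{-y})$. Its mass on $|y-\ln v|>y_0$ is therefore at most $Ke^{-y_0}$. Put $z=ve^{-rx}$. Uniformly for $z\le3$ we obtain
\begin{equation}\label{asym}
\begin{aligned}
 \psi_v&=\Psi(x,\ln v)-(-1)^v\Psi(x,-\ln v)+O(x^{-1}),\\
 \Pi\psi_v&=\Psi_1(x,\ln v)-(-1)^v\Psi_1(x,-\ln v)+O(x^{-2}).
\end{aligned}
\end{equation}
In the same way, $\nabla\psi$, $\partial_x\psi$, $\nabla^2\psi$ and $\nabla\partial_x\psi$ are $O(1/x)$. Because $\Psi$ vanishes on the two lines,
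\[
 |\psi_v|\le K(1+|\ln z|)/x .
\]

\emph{Cutting off.} Let $u=\theta(x)\zeta(z)\psi$, with $X$ large. Since $\sum_{z\le3}(1+|\ln z|)^2\le KW$, we have $\|u\|^2\le K\int^\infty x^{-2}\md x<\infty$. Apply the product rule
\[
 \nabla(g\psi)_v=g_{v+1}(\nabla\psi)_v+(\nabla g)_v\psi_{v-1}
\]
twice. For $x>X+1$, it shows that $(\nabla^2-\Pi^2)u$ is $O(1/x)$ and is supported on $z\asymp1$, where $W/v\asymp1$. The potential term of $WCu$ is $(v/W)w^2Vu=O(|u|)$. Hence $WCu\in\Hs$, and $u$ lies in the domain of $H_k^*$.

\emph{The flux.} Insert (\ref{asym}) into $j$. The error terms contribute $O(1/x)$, because $\sum_{z\le2}1/v=O(x)$. The cutoff region contributes $O(1/x)$. So do the terms containing $(-1)^v$, as one sees by pairing neighboring sites. Replacing the remaining sum by an integral and using (\ref{KG}), we find
\[
 j=\int_{-rx}^{rx}\Im(\bar\Psi\Psi_1)\,\md y+O(1/x)\longrightarrow2\pi l .
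\]
For two different values of $l$, the same calculation and homogeneity give a mixed flux $c\,x^{i(\nu_2-\nu_1)}+O(1/x)$. It must converge, since both functions lie in the domain of $H_k^*$, so $c=0$. The boundary form is therefore definite on the span of all these functions.
\end{proof}

With $k=1$, $\beta=0$ and $r=s$, the lemma covers free ends. Together with the preceding subsection, this proves Theorem~\ref{T2}(a). For even $l$, $\Psi$ is then odd in $y$, so the effect already occurs on the even sublattice used in \cite{ACS}.

Next let $k\ne2/3$, $U=0$ and $f=(1+\epsilon\phi)^2$. Then $w=e^{sx}$ with $s=(9+3\kappa/(2\epsilon^2))^{-1/2}$. At the end where $W$ grows, $r=|3k-2|s$ and $|\beta|=3|1-k|s$. The lemma applies for small $\epsilon>0$, which completes the proof of Theorem~\ref{T3}.

\subsection{Plateau ends}

It remains to show that for $k=1$ a plateau end with $0<V_\infty<1$ is closed. We use a positive commutator, in the spirit of \cite{Mourre}, and control its errors at small volume by the difference equation.

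Let $H_1^*u=-iu$. We may assume that $u$ lives on one sublattice. Now $q$ denotes the operator $-iv^{-1}\partial_x$, and $(e^{\pm2ib}u)_v=u_{v\mp2}$. With $Z=q^2-\sin^2b+V$, we have $C=vZ-\frac i2\sin2b$, and so
\begin{equation}\label{Z}
 Zu=\frac iv\left(\frac12\sin2b-\frac1w\right)u .
\end{equation}

\paragraph{Symbols.}
We work on $x\ge X$, with $X$ large. A function $g(v,x)$ has \emph{size} $\varrho$ if each derivative $(v\partial_v)^h\partial_x^lg$, including $g$ itself, is bounded by a multiple of $\varrho$. A \emph{weight} is a positive function $\varrho$ of size $\varrho$. A \emph{symbol} of size $\varrho$ is a polynomial in $e^{\pm2ib}$ and $q$ with coefficients of size $\varrho$. It acts with the coefficients on the left and $q$ on the right.

Besides $\omega$ from (\ref{omega}), we use the weights
\[
 \eta=\frac v{v+R}\quad(R\ge1),\qquad \varpi=|V'|+\frac1w .
\]
The weights $\omega$, $1-\omega$, $\eta$ and $1-\eta$ have constants independent of $Y$ and $R$. The same will be true of $K$, unless a subscript indicates otherwise. Write
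\[
 [\varrho]_l=\sum_v\int_X^\infty\varrho\,|q^lu|^2\md x,\qquad
 \av P=\Re\sum_v\int\theta\,\bar u\,Pu\,\md x,
\]
and abbreviate $[\varrho]=[\varrho]_0$ and $E(\varrho)=[\varrho/v]+[\varrho/w]$. On symbols, a dot denotes the derivation given by the effective equations
\[
 \dot v=v\sin2b,\qquad \dot x=2q,\qquad \dot b=-2q^2,\qquad \dot q=-q\sin2b-V' .
\]

\begin{lemma}\label{calc}
Let $\varrho$ be a weight with $[\varrho]<\infty$, and let $P$ be a symbol of size $\varrho$.
\begin{enumerate}
\item[(i)] $|\av P|\le K[\varrho]$ and $|\av{q^2P}|\le K[\varrho]_1+KE(\varrho)$.
\item[(ii)] $|\av{ZP}|+|\av{\dot P}|\le KE(\varrho)$.
\item[(iii)] Let $Q$ be a real polynomial in $\cos2b$, $\sin2b$, $q$, $\omega$ and $\eta$ which is positive on
\[
 \Gamma=\{q^2=\sin^2b-V_\infty,\quad 0\le\omega,\eta\le1\}.
\]
If $X$ is large enough, then $\av{\varrho q^{2l}Q}\ge K^{-1}[\varrho]_l-KE(\varrho)$ for $l=0,1$.
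\end{enumerate}
\end{lemma}

\begin{proof}
On a unit interval $J$, interpolation gives $\|q\varphi\|_J\le K(\|q^2\varphi\|_J+\|\varphi\|_J)$ in $L^2(J)$, uniformly in $v$. Apply this to $u$ and $qu$, and differentiate (\ref{Z}) repeatedly. For $l\ge1$ we get
\[
 \|q^lu_v\|_J\le K\sum_{v_1}\|u_{v_1}\|_J,\qquad
 \|q^lu_v\|_J\le K\sum_{v_1}\left(\|qu_{v_1}\|_J+v^{-1}\|u_{v_1}\|_J\right),
\]
where $v_1$ runs over a bounded neighborhood of $v$. By the Leibniz and Taylor formulas, reordering factors or taking adjoints changes a symbol of size $\varrho$ by one of size $\varrho/v$. The same holds for the corrections at the first few lattice sites. Terms supported in $[X,X+1]$ are bounded by $K[\varrho/w]$. The first estimate now gives the first part of (i). For the second part, move one $q$ onto $\bar u$ and use the second estimate.

The bound on $\av{ZP}$ follows from (\ref{Z}). Expanding one order further, the symbol of $i[C,P]$ is the Poisson bracket $\dot P+Z\partial_bP$, up to a symbol of size $\varrho/v$. Since $Cu=-iu/w$, we have in the unweighted scalar product
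\[
 \left|(u,[C,\theta P]u)\right|=\left|(Cu,\theta Pu)-(u,\theta PCu)\right|\le K[\varrho/w].
\]
To justify moving $C$, multiply $P$ by $\zeta((x+\ln v)/N)$. The extra terms are $O([\varrho]/N)$ and disappear as $N\to\infty$. This proves (ii).

For (iii), choose $\epsilon>0$ with $Q>2\epsilon$ on $\Gamma$. Schm\"udgen's theorem \cite{Schm} states that a polynomial which is positive on a compact set $\{g_1\ge0,\ldots,g_N\ge0\}$, with polynomial $g_h$, is a finite sum of squares multiplied by products of the $g_h$. Hence
\[
 Q=2\epsilon+\sum_hG_hQ_h^2+(Z+V_\infty-V)Q_0 ,
\]
with real polynomials $Q_h$, where each $G_h$ is a possibly empty product of $\omega$, $1-\omega$, $\eta$ and $1-\eta$. Multiply by $\varrho q^{2l}$ and reorder. Up to $KE(\varrho)$, the constant contributes $2\epsilon[\varrho]_l$, each square contributes a non-negative amount, and the term with $Z$ contributes nothing. Up to the same error, the last term is bounded by $K_0\sup_{x\ge X}|V-V_\infty|\,[\varrho]_l$, where $K_0$ is independent of $X$. For large $X$ this is at most $\epsilon[\varrho]_l$.
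\end{proof}

We apply (iii) to three polynomials only, so $X$ can be fixed once.

\paragraph{The commutator.}
The ratios $\omega_1=\omega'/\omega$ and $\omega_2=\omega''/\omega$ are polynomials in $\omega$, with $-1/3\le\omega_1\le0$ and $|\omega_2|\le1/9$. Take
\[
 P=\eta\,\omega\,h(b)\left(\tfrac12\sin2b+\omega_1q\right).
\]
Using $\dot\eta=\eta(1-\eta)\sin2b$, we find
\begin{equation}\label{Pdot}
 \dot P=\omega\eta(1-\eta)\,Q_1+\omega\eta\,q^2(1+\eta)\,Q_2+\eta|\omega'|V'h ,
\end{equation}
where
\begin{align*}
 Q_2&=-\tfrac12\partial_b(h\sin2b)+\omega_2h-\omega_1q\,\partial_bh,\\
 Q_1&=h\left(\tfrac12\sin^22b+\omega_1q\sin2b\right)+q^2Q_2 .
\end{align*}
First let $h=1/\sin^2b$. Since $|q|\le|\sin b|$ on $\Gamma$, we have there
\[
 Q_2\ge\left(1-\tfrac19-\tfrac23\right)h=\tfrac29h,\qquad
 Q_1\ge h\left(\tfrac12\sin^22b-\tfrac13|q\sin2b|+\tfrac29q^2\right).
\]
The last quadratic form is positive definite. Moreover, $q$ and $\sin2b$ have no common zero on $\Gamma$, because $0<V_\infty<1$. Now replace $h$ by a trigonometric polynomial in $2b$ which is $C^1$-close to it on $\{\sin^2b\ge V_\infty\}$. Then $h$, $Q_1$ and $Q_2$ remain positive on $\Gamma$.

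At a plateau, $V'-\varpi$ has size $1/w$. Applying Lemma~\ref{calc} to (\ref{Pdot}) therefore gives
\[
 \Sigma:=[\omega\eta(1-\eta)]+[\omega\eta]_1+[\eta|\omega'|\varpi]\le KE(\omega\eta).
\]
All these quantities are finite, since $[\omega]<\infty$. Observe that $\eta/v=(1/v+1/R)\,\eta(1-\eta)$. We can thus fix $R_0$ so that, for $R\ge R_0$, the part of $[\omega\eta/v]$ with $v>R_0$ is absorbed on the left:
\begin{equation}\label{main}
 \Sigma\le K[\omega\eta/w]+\frac KR\,[\omega1_{v\le R_0}].
\end{equation}

\paragraph{Small volumes.}
We claim that for $0<\epsilon\le1$ and $R\ge R_0$, uniformly in $Y$,
\begin{equation}\label{obs}
 [\omega1_{v\le R_0}]\le K\epsilon R\,[\omega\eta]_1+K_\epsilon[\omega\eta(1-\eta)]+K_{\epsilon,R}.
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(\mathbb R,\omega\,\md x)$, and let $G=\exp(\epsilon\partial_x^2)$. Since $\omega(x+y)\le e^{|y|/3}\omega(x)$, the Gaussian kernel gives
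\begin{equation}\label{heat}
 \|(1-G)\varphi\|^2\le K\epsilon\|\varphi'\|^2,\qquad
 \|\partial_x^{2l}G\varphi\|\le K(Kl/\epsilon)^l\|\varphi\| .
\end{equation}
For the second bound, split $G$ into $l$ equal factors.

Let $\tilde u$ be $u$ multiplied by a translate of $\theta$ supported in $x\ge X_1$. Then
\[
 (v^{-1}D+V_\infty-v^{-2}\partial_x^2)\tilde u=g,\qquad
 \|g_v\|\le\delta\|\tilde u_v\|+K_{R,X_1}\quad(v\le2R),
\]
where $\delta\to0$ as $X_1\to\infty$. Put $\varphi_v=\sqrt v\,G\tilde u_v$ and $\Phi_v=(\varphi_v,\varphi_{v+2})$. Since $(v+1)/\sqrt{v(v+2)}=1+O(v^{-2})$, the equation reads, for $v\ge3$,
\[
 \Phi_{v-2}=\left(T+v^{-2}(B_v+\tilde B_v\partial_x^2)\right)\Phi_v+O(\sqrt v)\,Gg_v,\qquad
 T=\begin{pmatrix}2-4V_\infty&-1\\1&0\end{pmatrix}.
\]
The matrices $B_v$ and $\tilde B_v$ are bounded, and no coefficient depends on $x$. As $\det T=1$ and $|{\rm tr}\,T|<2$, the matrix $T$ is an isometry for a suitable norm.

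Consider any product of consecutive transfer matrices. By comparison with $\prod_v(1+z^2/v^2)=\sinh(\pi z)/(\pi z)$, its coefficient of $\partial_x^{2l}$ has norm at most $K^{l+1}/(2l+1)!$. By (\ref{heat}), its composition with $G$ has norm at most $K_\epsilon$, whatever the number of factors. For every site $v_1\in[R,2R]$ of the sublattice, it follows that
\[
 \sum_{v\le R_0}\|G\tilde u_v\|^2\le K_\epsilon R\left(\|\tilde u_{v_1}\|^2+\|\tilde u_{v_1+2}\|^2\right)+K_{\epsilon,R}\sum_{v\le2R}\|g_v\|^2 .
\]
Averaging over $v_1$ bounds the first term by $K_\epsilon[\omega\eta(1-\eta)]$. For large $X_1$, depending on $\epsilon$ and $R$, the second is at most $[\omega\eta(1-\eta)]+K_{\epsilon,R}$. By (\ref{heat}), $(1-G)\tilde u$ contributes at most $K\epsilon R[\omega\eta]_1+K_{\epsilon,R}$. The contribution of $u-\tilde u$ is bounded independently of $Y$. This proves (\ref{obs}).

\paragraph{Vanishing of the flux.}
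Insert (\ref{obs}) into (\ref{main}). Choosing first $\epsilon$ small and then $R$ large, we find that $\Sigma$ is bounded uniformly in $Y$. Letting $Y\to\infty$ gives
\begin{equation}\label{finite}
 [1/v]+[1]_1<\infty .
\end{equation}
Return to (\ref{main}) with arbitrary $R\ge R_0$. Since $1-\eta\le R/v$,
\[
 [\,|\omega'|\varpi]\le K[\eta/w]+K/R+KR\,[\,|\omega'|/v].
\]
Let $Y\to\infty$ and then $R\to\infty$. By dominated convergence, $[\,|\omega'|\varpi]\to0$ as $Y\to\infty$. By (\ref{finite}), $[\,|\omega'|\,]_1$ and $E(|\omega'|)$ tend to zero as well.

Finally, take $P=|\omega'|\,q\sin2b/(4V(1-V))$. Modulo $q^2$ and $Z$ we have $\sin^22b=4V(1-V)$. Thus $\dot P+|\omega'|q$ is a combination of $q^2$, $Z$ and $V'$, with symbols of size $|\omega'|$ as coefficients. Lemma~\ref{calc} gives
\[
 \left|\int\theta\,|\omega'|\,j\,\md x\right|=\left|\av{|\omega'|q}\right|
 \le K\left([\,|\omega'|\,]_1+[\,|\omega'|\varpi]+E(|\omega'|)\right)\longrightarrow0 .
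\]
The function $|\omega'|$ is a probability density centered at $Y$, so the left hand side tends to $|j(+\infty)|$. The end is closed, and Theorem~\ref{T2} is proved.

\section{Conclusions}

For a quadratic coupling and a non-negative polynomial potential, all classical singularities lie at $\tilde p=0$, as argued in \cite{BK}. This does not ensure that a loop quantization of $\tilde p$ evolves uniquely in proper time. For $f=1-\sigma\phi^2$ with $\sigma\ge0$, it always does. For $\sigma<0$, the two potentials compared in \cite{BK} behave differently. The quartic potential $\lambda\phi^4/4$ with $0<\lambda<4\sigma^2\rho_c$, which includes Higgs inflation, has unique unitary evolution. A massive or massless field needs infinitely many boundary conditions at infinite $\phi$, although no classical or effective solution with $M\ge0$ gets there in finite time. Such a mismatch between classical and quantum completeness is known for Schr\"odinger operators with specially constructed potentials \cite{RR}.

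For higher degrees, rip singularities can occur at $\tilde p=\infty$, and those with $V_\infty<1$ survive the quantization of $\tilde p$. Both obstructions disappear for the triad $f^{2/3}p$. Its momentum $b$ is proportional to $\md\ln|\tilde p|/\md t$, so the holonomies cut off an expansion rate measured by the physical clock. No other power of $f$ works for all models.

These results concern flat isotropic models in the ordering (\ref{H}). Theorem~\ref{T2} leaves one case undecided, namely $m=2d$ with $U/f^2$ tending to a value between $\rho_c$ and $37\rho_c/36$. We have also not estimated how much probability a given semiclassical state sends to a free end.

\begin{thebibliography}{99}
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{HM} G.~T.~Horowitz and D.~Marolf, Quantum probes of spacetime singularities, Phys.\ Rev.\ D {\bf 52} (1995) 5670.
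\bibitem{KL} W.~Kami\'nski and J.~Lewandowski, The flat FRW model in LQC: the self-adjointness, arXiv:0709.3120.
\bibitem{HP} V.~Husain and T.~Paw{\l}owski, Dust reference frame in quantum cosmology, arXiv:1108.1147.
\bibitem{KLP} W.~Kami\'nski, J.~Lewandowski and T.~Paw{\l}owski, Physical time and other conceptual issues of QG on the example of LQC, arXiv:0809.2590.
\bibitem{GM} S.~Gielen and L.~Men\'endez-Pidal, Singularity resolution depends on the clock, arXiv:2005.05357.
\bibitem{BK} M.~Bojowald and M.~Kagan, Singularities in isotropic non-minimal scalar field models, arXiv:gr-qc/0604105.
\bibitem{Sing} M.~Bojowald, Absence of a singularity in loop quantum cosmology, Phys.\ Rev.\ Lett.\ {\bf 86} (2001) 5227.
\bibitem{ADP} M.~Artymowski, A.~Dapor and T.~Paw{\l}owski, Inflation from non-minimally coupled scalar field in loop quantum cosmology, arXiv:1207.4353.
\bibitem{AMZ} M.~Artymowski, Y.~Ma and X.~Zhang, A comparison between Jordan and Einstein frames of Brans--Dicke gravity a la loop quantum cosmology, arXiv:1309.3045.
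\bibitem{Han1} Y.~Han, Loop quantum cosmological dynamics of scalar-tensor theory in the Jordan frame, arXiv:1911.01128.
\bibitem{Han2} Y.~Han, Quantisation ambiguities and the effective dynamics of scalar-tensor theories in loop quantum cosmology, arXiv:2208.00138.
\bibitem{ABFM} C.~R.~Almeida et al., Quantum cosmology of scalar-tensor theories and self-adjointness, arXiv:1608.08971.
\bibitem{SSST} M.~Sami, M.~Shahalam, M.~Skugoreva and A.~Toporensky, Phys.\ Rev.\ D {\bf 86} (2012) 103532.
\bibitem{STV} M.~A.~Skugoreva, A.~V.~Toporensky and S.~Yu.~Vernov, Global stability analysis for cosmological models with nonminimally coupled scalar fields, arXiv:1404.6226.
\bibitem{ACS} A.~Ashtekar, A.~Corichi and P.~Singh, Robustness of key features of loop quantum cosmology, Phys.\ Rev.\ D {\bf 77} (2008) 024046.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, 1975).
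\bibitem{Moore} G.~T.~Moore, Quantum theory of the electromagnetic field in a variable-length one-dimensional cavity, J.\ Math.\ Phys.\ {\bf 11} (1970) 2679.
\bibitem{Mourre} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Commun.\ Math.\ Phys.\ {\bf 78} (1981) 391.
\bibitem{Schm} K.~Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, Math.\ Ann.\ {\bf 289} (1991) 203.
\bibitem{RR} J.~Rauch and M.~Reed, Two examples illustrating the differences between classical and quantum mechanics, Commun.\ Math.\ Phys.\ {\bf 29} (1973) 105.
\end{thebibliography}

\end{document}
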